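\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\rm(\alph*)}}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\PP}{\mathscr P}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\TT}{\mathscr T}
\newcommand{\EE}{\mathscr E}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathrm C}
\newcommand{\LL}{\mathrm L}
\newcommand{\WW}{\mathrm W}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spt}{spt}
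\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title[A direct proof of partial regularity]{A direct proof of partial regularity for $\A$-quasiconvex problems of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Irving, Li and Rai\c{t}\u{a} on the partial H\"older continuity of measures that minimize a strongly $\A$-quasiconvex integral of linear growth under a constant rank constraint $\A v=0$. The minimizer is compared with a single mollification of itself. No Poincar\'e inequality, solvability theory or compactness argument is needed. The proof includes the potentials case and $x$-dependent integrands, and it gives every H\"older exponent below $1$. We make explicit two assumptions that the original proof uses tacitly, and we show by examples that the statement is false if either one is dropped.
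\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be bounded and open, and let $\A$ be a homogeneous differential operator with constant coefficients between finite dimensional inner product spaces $V$ and $W$. We study the functional
\begin{equation}\label{eq:EA}
\mathcal E(v)=\int_\Omega f(x,v),\qquad v\in\M(\Omega,V),\quad \A v=0 .
\end{equation}
Write $v=v^a\mathscr L^n+v^s$ for the Lebesgue decomposition. We call $v$ a \emph{local minimizer} if
\begin{equation}\label{eq:minA}
\mathcal E(v)\le\mathcal E(v+\varphi)\quad\text{for all }\varphi\in\M_c(\Omega,V)\text{ with }\A\varphi=0\text{ and }|\varphi^s|\le|v^s| ,
\end{equation}
where the subscript $c$ indicates compact support. Our purpose is to give a short proof of the following form of a theorem of Irving, Li and Rai\c{t}\u{a} \cite[Theorem~A]{ILR26}.

\begin{bigthm}\label{thm:A}
Assume \eqref{eq:CR} and \ref{H1}--\ref{H3} below. If the wave cone of $\A$ does not span $V$, assume also \eqref{eq:TC}. Then each local minimizer $v$ of \eqref{eq:EA} belongs to $\CC^{0,\alpha}_{\rm loc}(\Omega')$ for all $\alpha\in(0,1)$, for some open set $\Omega'\subset\Omega$ with $\mathscr L^n(\Omega\setminus\Omega')=0$.
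\end{bigthm}

The \emph{constant rank} condition on the symbol of $\A$ reads
\begin{equation}\tag{CR}\label{eq:CR}
\rank\A(\xi)\ \text{ is independent of }\xi\in\R^n\setminus\{0\}.
\end{equation}
The \emph{wave cone} is $\Lambda=\bigcup_{\xi\ne0}\ker\A(\xi)$, and we put $V_0=\spann\Lambda$. The integral in \eqref{eq:EA} means
\begin{equation}\label{eq:integral}
\int_\Omega f(x,v)=\int_\Omega f(x,v^a)\dd x+\int_\Omega f^\infty\Big(x,\frac{\dd v^s}{\dd|v^s|}\Big)\dd|v^s| ,
\end{equation}
where $f^\infty(x,z)$ is the upper limit of $f(x',tz')/t$ as $x'\to x$, $z'\to z$ and $t\to\infty$. A function $J\colon V\to\R$ is \emph{$\A$-quasiconvex} \cite{FM99} if $J(\fint_Qw)\le\fint_QJ(w)$ for all smooth $\A$-free fields $w$ that are periodic on a cube $Q$. With $E(z)=\sqrt{1+|z|^2}-1$ and constants $L,\ell>0$, the hypotheses on $f\colon\Omega\times V\to\R$ are these:
\begin{enumerate}[label={\rm(\textbf{H\arabic*})}]
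\item\label{H1} $|f(x,z)|\le L(1+|z|)$;
\item\label{H2} $f$, $\partial_zf$, $\partial_z^2f$ are continuous on $\Omega\times V$, and $|\partial_zf(x,z)-\partial_zf(y,z)|\le L|x-y|$;
\item\label{H3} $f(x,\cdot)-\ell E$ is $\A$-quasiconvex for almost every $x$.
\end{enumerate}
The \emph{transversal continuity} condition asks, for each $M>0$, for a modulus of continuity $\vartheta_M$ such that
\begin{equation}\tag{TC}\label{eq:TC}
|f(x,s+z)-f(x,s'+z)|\le\vartheta_M(|s-s'|)(1+|z|)
\end{equation}
for $x\in\Omega$, $z\in V_0$ and $s,s'\in V_0^\perp$ with $|s|,|s'|\le M$. It is void if $V_0=V$. It holds if $|\partial_zf|\le c(1+|z|)$, and so whenever $\partial_zf$ or $\partial_z^2f$ is bounded.

The same proof applies to the potentials case
\begin{equation}\label{eq:EB}
\mathcal F(u)=\int_\Omega f(x,\B u),\qquad u\in\mathscr D'(\Omega,U),\quad\B u\in\M(\Omega,V),
\end{equation}
where $\B$ is a homogeneous operator of order $k\ge1$ with constant coefficients from $U$ to $V$. Here $u$ is a local minimizer if $\mathcal F(u)\le\mathcal F(u+\phi)$ for all $\phi\in\WW^{k-1,1}_c(\Omega,U)$ such that $\B\phi$ is a measure with $|(\B\phi)^s|\le|(\B u)^s|$. A function $J$ is \emph{quasiconvex with respect to $\B$-gradients} if $\int_{\R^n}(J(z+\B\phi)-J(z))\dd x\ge0$ for all $z\in V$ and $\phi\in\CC_c^\infty(\R^n,U)$. The counterpart of \ref{H3} is
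\begin{enumerate}[label={\rm(\textbf{H3}$'$)}]
\item\label{H3'} $f(x,\cdot)-\ell E$ is quasiconvex with respect to $\B$-gradients for almost every $x$.
\end{enumerate}

\begin{bigthm}\label{thm:B}
Let $\B$ have constant rank, assume \ref{H1}, \ref{H2} and \ref{H3'}, and let $u$ be a local minimizer of \eqref{eq:EB}. Then $\B u\in\CC^{0,\alpha}_{\rm loc}(\Omega')$ for all $\alpha\in(0,1)$, for some open set $\Omega'\subset\Omega$ with $\mathscr L^n(\Omega\setminus\Omega')=0$. Given an open set $\omega\Subset\Omega$, one can find $\tilde u\in\WW^{k-1,1}(\Omega)$ with $\B\tilde u=\B u$ in $\omega$ and $\tilde u\in\CC^{k,\alpha}_{\rm loc}(\omega\cap\Omega')$ for all $\alpha\in(0,1)$.
\end{bigthm}

These statements improve on \cite[Theorems~A and~B]{ILR26} in two ways. The range of exponents in Theorem~\ref{thm:A} is $\alpha<1$ instead of $\alpha<\frac12$, and we do not assume that $f^\infty$ is continuous in $x$. They also contain two corrections. Read literally, the statements in \cite{ILR26} are false, and each correction records something that the proof given there uses.
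\begin{enumerate}
\item\label{it:var} \emph{The variations.} In \cite{ILR26} minimality is defined with smooth variations, but Proposition~4.2 there tests with a variation that has a singular part. Smooth variations are not enough. Let $f=E$, $\A=\curl$, $\B=D$ and $\Omega=(0,1)^2$, and put $u=\sum_j2^{-j}\mathbf 1_{\{x_1>q_j\}}$ with $\{q_j\}$ dense in $(0,1)$. Then $v=Du$ is singular and has full support, while $\mathcal E(v+\varphi)=\mathcal E(v)+\int E(\varphi)$ for all smooth $\varphi$.

Nothing is lost by using \eqref{eq:minA}. If $v^s=0$, the two notions agree, by mollification and the $\LL^1$-continuity of $\mathcal E$. So for a minimizer under smooth variations our theorems apply in $\Omega\setminus\spt v^s$. This gives partial regularity when $\spt v^s$ is a null set, and otherwise partial regularity is impossible.

\item\label{it:TC} \emph{Operators with $V_0\ne V$.} The proof of \cite[Proposition~5.5]{ILR26} uses a Lipschitz bound for $f(x,\cdot)$ in arbitrary directions, whereas \ref{H1} and \ref{H3} give such a bound only along $V_0$. Condition \eqref{eq:TC} is weaker than that bound. It cannot be omitted: without it, there is a smooth autonomous integrand with an $\LL^1$ minimizer whose singular set has positive measure (Proposition~\ref{prop:example}).
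\end{enumerate}

Partial regularity under strong quasiconvexity begins with Evans \cite{Eva86}, and Acerbi and Fusco \cite{AF87} removed the growth condition on second derivatives. For superlinear growth, elliptic operators $\B$ were treated in \cite{CG22} and constant rank operators in \cite{LR24}. For linear growth, the gradient case is due to Gmeineder and Kristensen \cite{GK19}, and classes of elliptic operators were treated in \cite{Gme21,BK22,Fra23}.

To our knowledge, the only earlier proof for linear growth and general constant rank operators is that of \cite{ILR26}. It bounds $\B u$ by lower derivatives of $u$ through a Caccioppoli inequality, and it then needs a modular Poincar\'e--Sobolev inequality to return to $\B u$. Since $\ker\B$ may be infinite dimensional, that inequality is difficult. Its proof combines the Ehrenpreis--Malgrange--Palamodov solvability theory with estimates in negative Orlicz--Sobolev spaces and in Besov spaces. The argument continues with a harmonic approximation lemma proved by contradiction, uses the structure theorem of \cite{DPR16}, and is run a second time for $\A$-free fields.

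We neither use nor reprove any of these results. The reason is that a potential for $v$ is never needed. It is enough to have one for the difference between $v$ and a mollification of $v$, and this is given by convolution with a compactly supported kernel. Cutting off that potential yields our main tool, in which $\Phi_\delta=\delta^{-n}\Phi(\cdot/\delta)$.

\begin{bigthm}\label{thm:C}
Assume \eqref{eq:CR}. There are a constant $c$ and a scalar function $\Phi\in\CC_c^\infty(B_1)$ of integral $1$ with the following property. For each $\A$-free $w\in\M(B_{3r},V)$ and each integer $N\ge1$, there are $t\in[r,2r]$ and an $\A$-free $\varphi\in\M_c(B_t,V)$ such that $|\varphi^s|\le|w^s|$ and
\begin{equation}\label{eq:cutoff}
\int_{B_t}E(w-\varphi)\le c\int_{B_{2r}}E(\Phi_{r/N}*w)\dd x+\frac cN\int_{B_{3r}}E(w).
\end{equation}
\end{bigthm}

\subsection*{Further technical remarks}
Suppose that $v$ has small excess on a ball of radius $R$. Mollify $v$ at scale $\tau^{n+3}R$. The result almost solves a linear elliptic system, so it is nearly constant on the ball of radius $2\tau R$. Testing minimality with the field $\varphi$ from Theorem~\ref{thm:C}, with $r=\tau R$ and $N=\tau^{-n-2}$, transfers this information to $v$. That is the whole proof of the excess decay.

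Several ingredients are borrowed. Comparison with a mollification was used by Schoen and Simon \cite{SS82} and, for convex integrals, by Anzellotti and Giaquinta \cite{AG88}. The latter method depends on the convexity of $f$, whereas we apply Jensen's inequality only to $E$. The way in which minimality and quasiconvexity are combined comes from \cite{Eva86,AF87,GK19}, and the excess is the one used in \cite{ILR26}. Lemma~\ref{lem:P} is Rai\c{t}\u{a}'s construction \cite{Rai19}, based on \cite{Dec65}. Lemma~\ref{lem:parametrix} is the classical parametrix (see \cite[\S7.1]{Hor03}), and the choice of a good annulus is De Giorgi's slicing argument \cite{DG75}. Cut-offs built from exact local potentials appear in \cite[\S6]{OF26}. The sources of the counterexample are given in Section~\ref{sec:example}.

\subsection*{Organization of the paper}
Section~\ref{sec:prel} contains elementary facts about the operators and integrands. Theorem~\ref{thm:C} is proved in Section~\ref{sec:cutoff}, and an $\eps$-regularity theorem in Section~\ref{sec:reg}. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced together in Section~\ref{sec:reduction}. Section~\ref{sec:example} serves only to justify \ref{it:TC} and plays no part in their proof.

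\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We identify functions, including constants, with the corresponding absolutely continuous measures. The mean of a measure $\mu$ over $B_r(x)$ is $(\mu)_{x,r}$. If $J$ is positively $1$-homogeneous in its last variable, $\int J(x,\mu^s)$ stands for an integral like the last one in \eqref{eq:integral}. Note that $\int_XE(\mu)=\int_XE(\mu^a)\dd x+|\mu^s|(X)$. Constants $c$ may depend on the operators, the integrand and a bound $M$. Any other dependence is shown by a subscript.

The function $E$ is convex and $1$-Lipschitz, and for $t>0$
\begin{equation}\label{eq:E}
E(a)\sim\min\{|a|,|a|^2\},\quad E(ta)\le\max\{t,t^2\}E(a),\quad E(a+b)\le2E(a)+2E(b).
\end{equation}
Applying Jensen's inequality to $\mu^a$ and the Lipschitz bound to $\mu^s$ gives $E(\fint_B|\mu|)\le\fint_BE(\mu)$ on any ball $B=B_r(x)$. Hence, for every $z\in V$,
\begin{gather}
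\fint_BE(\mu-(\mu)_{x,r})\le4\fint_BE(\mu-z),\label{eq:mean}\\
\fint_B|\mu|\le c\Big(\fint_BE(\mu)\Big)^{1/2}\quad\text{if }\fint_BE(\mu)\le1.\label{eq:L1}
\end{gather}
In the same way, if $\mathcal K\ge0$ is supported in $B_\delta(0)$ and $\|\mathcal K\|_{\LL^1}\le c$, then for Borel sets $X$
\begin{equation}\label{eq:jensen}
\int_XE(\mathcal K*|\mu|)\dd x\le c\int_{X+B_\delta(0)}E(\mu).
\end{equation}

\subsection{Differential operators}
We identify a polynomial in $\xi$ with the operator obtained by substituting $D=(\partial_1,\dots,\partial_n)$. For $\xi\ne0$, put $\Lambda_\xi=\ker\A(\xi)$ in the setting of Theorem~\ref{thm:A}, and $\Lambda_\xi=\im\B(\xi)$ in the setting of Theorem~\ref{thm:B}. In both cases let $\Pi(\xi)$ be the orthogonal projection of $V$ onto $\Lambda_\xi$, and write $\Lambda=\bigcup_{\xi\neq0}\Lambda_\xi$ and $V_0=\spann\Lambda$.

\begin{lemma}\label{lem:P}
There is a homogeneous scalar polynomial $p$ of even degree $m\ge2$, positive on $\R^n\setminus\{0\}$, such that $\PP(\xi)=p(\xi)\Pi(\xi)$ is a polynomial. Moreover, there is a homogeneous matrix polynomial $\QQ$ with $p\,\Id-\PP=\QQ\A$ in the first setting and $\PP=\B\QQ$ in the second.
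\end{lemma}

\begin{proof}
Let $\mathscr N$ be $\A(\xi)^*\A(\xi)$ or $\B(\xi)\B(\xi)^*$, respectively. Its image is $\Lambda_\xi^\perp$ or $\Lambda_\xi$. Let $\lambda_1,\dots,\lambda_d>0$ be its nonzero eigenvalues, where $d$ does not depend on $\xi\ne0$. Up to sign, the coefficients of $q(t)=\prod_j(\lambda_j-t)$ are coefficients of the characteristic polynomial of $\mathscr N$, so they are homogeneous polynomials in $\xi$. By the spectral theorem, $q(0)\Id-q(\mathscr N)$ is $q(0)$ times the projection onto $\im\mathscr N$. It is also a polynomial in $\mathscr N$ without constant term. So we may take $p=|\xi|^2q(0)$.
\end{proof}

The operator $\PP$ is formally self-adjoint. We have $\A\PP=0$ in the first setting and $\PP\B=p(D)\B$ in the second. Thus $\A$-free fields in the first setting, fields $\B u$ in the second, and constants in both, all solve
\begin{equation}\label{eq:constraint}
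\PP w=p(D)w .
\end{equation}
Sections~\ref{sec:cutoff} and~\ref{sec:reg} use the constraint only in this form.

\subsection{Integrands of linear growth}\label{sec:integrands}
In this subsection and in Section~\ref{sec:reg} we assume that $V_0=V$, and we work with a pair of functions $F,F^\infty\colon\Omega\times V\to\R$ with the properties below. Section~\ref{sec:reduction} reduces both theorems to this situation.
\begin{enumerate}[label={\rm(\textbf{F\arabic*})}]
\item\label{F1} $|F(x,z)|\le L(1+|z|)$ and $|F(x,z)-F(y,z)|\le\vartheta(|x-y|)(1+|z|)$, where $\vartheta$ is nondecreasing and $\vartheta(0+)=0$.
\item\label{F2} On each set $\Omega\times\{|z|\le M\}$, $\partial_zF$ is Lipschitz and $\partial_z^2F$ is uniformly continuous.
\item\label{F3} $F(x,\cdot)-\ell E$ is quasiconvex with respect to $\PP$-gradients for every $x$.
\item\label{F4} $F^\infty$ is Borel and positively $1$-homogeneous in $z$, and $F^\#\le F^\infty\le L|z|$, where $F^\#(x,z)=\limsup_{t\to\infty}F(x,tz)/t$.
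\end{enumerate}
The integral $\int F(x,\mu)$ is defined as in \eqref{eq:integral}. In the next three lemmas, $x_0\in\Omega$ and $|z_0|\le M$.

\begin{lemma}\label{lem:lip}
We have $|\partial_zF|\le c$ on $\Omega\times V$, and $\partial_z^2F(x_0,z_0)e\cdot e\ge|e|^2/c$ for $e\in\Lambda$.
\end{lemma}

\begin{proof}
Let $H=\partial_z^2(F-\ell E)(x,z)$. The second variation in \ref{F3} gives $\int H\PP\phi\cdot\PP\phi\ge0$ for $\phi\in\CC_c^\infty$. For $e\in\Lambda_\xi$ and a nonzero test function $\zeta$, take $\phi(y)=j^{-m}\zeta(y)\cos(j\xi\cdot y)e$. Then $\PP\phi=\pm p(\xi)\zeta\cos(j\xi\cdot y)e+O(1/j)$, and letting $j\to\infty$ gives $He\cdot e\ge0$. Therefore
\[
\partial_z^2F(x,z)e\cdot e\ge\ell(1+|z|^2)^{-3/2}|e|^2 .
\]
In particular $t\mapsto F(x,z+te)$ is convex, so \ref{F1} gives $|\partial_zF(x,z)\cdot e|\le L|e|$. Since $\Lambda$ contains a basis of $V$, it follows that $\partial_zF$ is bounded.
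\end{proof}

\begin{lemma}\label{lem:qc}
If $\phi\in\WW^{m-1,1}_c(\R^n,V)$ and $\varphi=\PP\phi$ is a measure, then
\[
\frac1c\int E(\varphi)\le\int\big(F(x_0,z_0+\varphi^a)-F(x_0,z_0)\big)\dd x+\int F^\#(x_0,\varphi^s).
\]
\end{lemma}

\begin{proof}
There is $c_1=c_1(M)$ such that $E(z_0+a)-E(z_0)-E'(z_0)\cdot a\ge E(a)/c_1$. This holds for $|a|\le1$ by Taylor's formula, and then for all $a$ by convexity. Put
\[
J(a)=F(x_0,z_0+a)-F(x_0,z_0)-E(a)/c_1,\qquad J^\#(a)=F^\#(x_0,a)-|a|/c_1 .
\]
Both functions are Lipschitz, and $J^\#(a)=\limsup_{t\to\infty}J(ta)/t$. Let $a_\eps$ and $b_\eps$ be standard mollifications of $\varphi^a$ and $\varphi^s$. Their sum is the $\PP$-gradient of a test function and has integral zero, so $\int J(a_\eps+b_\eps)\ge0$ by \ref{F3}. Since $a_\eps\to\varphi^a$ in $\LL^1$, we get $\liminf_{\eps\to0}\int J(\varphi^a+b_\eps)\ge0$.

Let $\eta>0$. The functions $J(t\,\cdot)/t$ are equi-Lipschitz on the unit sphere, so there is $t_\eta\ge1/\eta$ such that $J(b)\le J^\#(b)+\eta|b|$ for $|b|\ge t_\eta$. Distinguishing whether or not $|b|\ge t_\eta(1+|a|)$, we find
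\[
J(a+b)\le J(a)+J^\#(b)+c\eta|b|+c\min\{|b|,t_\eta(1+|a|)\}.
\]
Integrate this with $a=\varphi^a$ and $b=b_\eps$, and let $\eps\to0$. The last term disappears by dominated convergence, because $b_\eps\to0$ almost everywhere. Moreover $b_\eps\to\varphi^s$ weakly$^*$ with convergence of the total masses, so $\int J^\#(b_\eps)\to\int J^\#(\varphi^s)$ by Reshetnyak's continuity theorem \cite[Theorem~2.39]{AFP00}. Letting $\eta\to0$ gives $\int J(\varphi^a)+\int J^\#(\varphi^s)\ge0$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:pointwise}
Let $x\in\Omega$ with $|x-x_0|\le r$, let $a,b\in V$, and put
\[
\Delta=\big[F(x_0,z_0+a)-F(x_0,z_0)\big]-\big[F(x,z_0+b+a)-F(x,z_0+b)\big].
\]
Then $|\Delta|\le(\eta+c\,\vartheta(r))E(a)+c_\eta(E(b)+r^2)$ for every $\eta>0$.
\end{lemma}

\begin{proof}
If $|a|\le1$, then $|\partial_zF(x_0,z_0+ta)-\partial_zF(x,z_0+b+ta)|\le c(r+|b|)$ for $t\in[0,1]$. This follows from \ref{F2} when $|b|\le1$, and from Lemma~\ref{lem:lip} when $|b|>1$. Hence $|\Delta|\le c(r+|b|)|a|$. If $|a|>1$, pair the first term of $\Delta$ with the third and the second with the fourth. Then \ref{F1} and Lemma~\ref{lem:lip} give $|\Delta|\le c|b|+c\,\vartheta(r)|a|$. In both cases
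\[
|\Delta|\le c(r+|b|)\min\{|a|,1\}+c\,\vartheta(r)E(a).
\]
By \eqref{eq:E} we have $\min\{|a|,1\}\le cE(a)^{1/2}$ and $|b|\le cE(b)^{1/2}+cE(b)$. Young's inequality finishes the proof.
\end{proof}

\section{A cut-off estimate}\label{sec:cutoff}

Since $\A\PP=0$, the following result contains Theorem~\ref{thm:C}.

\begin{theorem}\label{thm:cutoff}
There is a scalar function $\Phi\in\CC_c^\infty(B_1)$ of integral $1$ with the following property. Let $w\in\M(B_{3r},V)$ solve \eqref{eq:constraint} and let $N\ge1$ be an integer. Then there are $t\in[r,2r]$, $\rho\in\CC_c^\infty(B_t,[0,1])$ and $\phi\in\WW_c^{m-1,1}(B_t,V)$ such that $\varphi=\PP\phi$ is a measure, $\varphi^s=\rho w^s$, and \eqref{eq:cutoff} holds.
\end{theorem}

\subsection{A local parametrix}

\begin{lemma}\label{lem:parametrix}
Let $\TT=\sum_{|\nu|=m}T_\nu\partial^\nu$ have real square matrix coefficients, and suppose that $|\TT(\xi)|+|\TT(\xi)^{-1}|\le c_0$ for $|\xi|=1$. There are matrix valued kernels $G\in\WW_c^{m-1,1}(B_1)$ and $\Phi\in\CC_c^\infty(B_1)$ such that, with $G_\delta=\delta^{m-n}G(\cdot/\delta)$ and $\Phi_\delta=\delta^{-n}\Phi(\cdot/\delta)$, every distribution $w$ on an open set satisfies
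\begin{equation}\label{eq:parametrix}
w=G_\delta*\TT w+\Phi_\delta*w
\end{equation}
at distance greater than $\delta$ from the boundary. The norms $\|G\|_{\WW^{m-1,1}}$ and $\|\Phi\|_{\CC^1}$ are bounded in terms of $c_0$, $m$ and the dimensions.
\end{lemma}

\begin{proof}
Fix an even $\chi\in\CC_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Using the Fourier transform with kernel $e^{-ix\cdot\xi}$, define a real Schwartz function $\Psi$ by $\hat\Psi(\xi)=(\chi(\xi/2)-\chi(\xi))\TT(i\xi)^{-1}$. Its Schwartz seminorms are bounded in terms of $c_0$. The series
\[
\Gamma(x)=\sum_{j\ge0}2^{j(n-m)}\Psi(2^jx)
\]
converges in $\WW^{m-1,1}(\R^n)$ and in $\CC^\infty(\R^n\setminus\{0\})$, with corresponding bounds. Its Fourier transform telescopes to $(1-\chi(\xi))\TT(i\xi)^{-1}$. Hence $\sum_\nu\partial^\nu\Gamma\,T_\nu=(\delta_0-\check\chi)\Id$, where $\delta_0$ is the Dirac mass. Put
\[
G=\chi\Gamma,\qquad\Phi=\delta_0\Id-\sum_\nu\partial^\nu G\,T_\nu .
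\]
Then $\Phi=\check\chi\,\Id$ on $B_{1/2}$, and $\Phi$ is smooth away from $0$ and supported in $\spt\chi$. This proves \eqref{eq:parametrix} for $\delta=1$, and the general case follows by scaling.
\end{proof}

From now on $G$ and $\Phi$ denote the \emph{scalar} kernels associated with $\TT=p(D)$. Convolution with them commutes with every constant coefficient operator. Taking $w=1$ shows that $\int\Phi=1$. For solutions of \eqref{eq:constraint}, formula \eqref{eq:parametrix} becomes
\begin{equation}\label{eq:homotopy}
\PP(G_\delta*w)=w-\Phi_\delta*w .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:cutoff}}
Put $\delta=r/N$ and $h=\Phi_\delta*w$. The $N$ annuli $B_{t+\delta}\setminus B_{t-2\delta}$ with $t=r+\delta,\dots,r+N\delta$ lie in $B_{3r}$, and no point belongs to more than three of them. So for one such $t$
\begin{equation}\label{eq:annulus}
\int_{B_{t+\delta}\setminus B_{t-2\delta}}E(w)\le\frac3N\int_{B_{3r}}E(w).
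\end{equation}
Choose $\rho\in\CC_c^\infty(B_t,[0,1])$ with $\rho=1$ on $B_{t-\delta}$ and $|D^j\rho|\le c\delta^{-j}$ for $j\le m$. Set $\phi=\rho\,(G_\delta*w)$ and $X=B_t\setminus B_{t-\delta}$. By \eqref{eq:homotopy} and the Leibniz rule,
\[
\varphi=\PP\phi=\rho(w-h)+\kappa,\qquad|\kappa|\le c\,\mathbf 1_X\,(\mathcal K*|w|),\qquad\mathcal K=\sum_{j<m}\delta^{j-m}|D^jG_\delta| .
\]
Here $\|\mathcal K\|_{\LL^1}=\sum_{j<m}\|D^jG\|_{\LL^1}$ does not depend on $\delta$. In particular $\kappa\in\LL^1$, so $\varphi^s=\rho w^s$. Now $w-\varphi=\rho h+(1-\rho)w-\kappa$, and the last two terms vanish on $B_{t-\delta}$. By \eqref{eq:E} and \eqref{eq:jensen},
\[
\int_{B_t}E(w-\varphi)\le c\int_{B_t}E(h)\dd x+c\int_{X+B_\delta(0)}E(w).
\]
Together with \eqref{eq:annulus}, this is \eqref{eq:cutoff}.\qed

\section{Partial regularity}\label{sec:reg}

We work in the setting of Section~\ref{sec:integrands}. Let $v\in\M(\Omega,V)$ be a \emph{$\PP$-minimizer}. By this we mean that $v$ solves \eqref{eq:constraint} and that
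\begin{equation}\label{eq:minP}
\int_\Omega F(x,v)\le\int_\Omega F(x,v+\varphi)
\end{equation}
for all measures $\varphi=\PP\phi$ with $\phi\in\WW_c^{m-1,1}(\Omega,V)$ and $|\varphi^s|\le|v^s|$. Fix $0<\alpha<\beta<1$ and define the \emph{excess}
\[
\EE(x_0,R)=R^{2\beta}+\fint_{B_R(x_0)}E(v-(v)_{x_0,R}).
\]
Balls are centred at $x_0$ unless another centre is shown. All smallness thresholds may depend on $\alpha$ and $\beta$.

\begin{theorem}\label{thm:eps}
For each $M>0$ there is $\eps>0$ such that the conditions
\begin{equation}\label{eq:small}
B_R(x_0)\Subset\Omega,\qquad|(v)_{x_0,R}|\le M,\qquad\EE(x_0,R)\le\eps
\end{equation}
imply $v\in\CC^{0,\alpha}_{\rm loc}(B_{R/2}(x_0))$.
\end{theorem}

\subsection{Caccioppoli-type inequality}
The first step controls $v$ by its mollification.

\begin{proposition}\label{prop:cacc}
For each $M>0$ there is $r_0>0$ with the following property. If $r\le r_0$, $B_{3r}\subset\Omega$ and $|z_0|\le M$, then for all integers $N\ge1$ the measure $w=v-z_0$ satisfies
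\[
\int_{B_r}E(w)\le c\int_{B_{2r}}E(\Phi_{r/N}*w)\dd x+\frac cN\int_{B_{3r}}E(w)+cr^{n+2}.
\]
\end{proposition}

\begin{proof}
Take $t$, $\rho$ and $\varphi$ from Theorem~\ref{thm:cutoff}, and put $\psi=w-\varphi$. The competitor $v-\varphi=z_0+\psi$ has singular part $(1-\rho)v^s$. So \eqref{eq:minP} and the homogeneity of $F^\infty$ give
\[
0\le\int_{B_t}\big(F(x,z_0+\psi^a)-F(x,z_0+\psi^a+\varphi^a)\big)\dd x-\int_{B_t}F^\infty(x,\varphi^s).
\]
Add this to the inequality of Lemma~\ref{lem:qc}. The absolutely continuous terms combine to the quantity $\Delta$ of Lemma~\ref{lem:pointwise}, with $a=\varphi^a$ and $b=\psi^a$. For the singular terms, \ref{F1} and \ref{F4} give $F^\#(x_0,e)-F^\infty(x,e)\le\vartheta(2r)|e|$ on $B_t$. Therefore
\[
\frac1c\int_{B_t}E(\varphi)\le(\eta+c\,\vartheta(2r))\int_{B_t}E(\varphi)+c_\eta\int_{B_t}E(\psi)+c_\eta r^{n+2}.
\]
Fix $\eta$ and $r_0$ so small that the first term on the right can be absorbed. Since $w=\varphi+\psi$, we obtain
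\[
\int_{B_r}E(w)\le c\int_{B_t}E(\psi)+cr^{n+2},
\]
and \eqref{eq:cutoff} completes the proof.
\end{proof}

\subsection{Almost \texorpdfstring{$A$}{A}-harmonicity}
The second step estimates the mollification. It is essential that the constant $c$ below does not depend on $\sigma$.

\begin{lemma}\label{lem:linear}
For each $M>0$ and $\sigma\in(0,\frac14)$ there is $\eps\in(0,1)$ with the following property. If \eqref{eq:small} holds, then $h=\Phi_{\sigma R}*(v-(v)_{x_0,R})$ satisfies
\[
\sup_{B_{R/2}}\big(|h|+R|Dh|\big)\le c\,\EE(x_0,R)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $z_0=(v)_{x_0,R}$, $w=v-z_0$, $\gamma=\EE(x_0,R)^{1/2}$ and $A=\partial_z^2F(x_0,z_0)$. Then $R\le\gamma^{1/\beta}$, and $\fint_{B_R}|w|\le c\gamma$ by \eqref{eq:L1}. Smooth variations in \eqref{eq:minP} leave $v^s$ unchanged, and $\partial_zF$ is bounded, so we have the Euler--Lagrange equation $\PP(\partial_zF(x,v^a))=0$. Together with \eqref{eq:constraint}, it gives $\TT w=\PP g$, where
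\[
\TT=\PP A+p(D)-\PP,\qquad g=Aw-\partial_zF(x,v^a)+\partial_zF(x_0,z_0).
\]

The measure $g$ is small. Indeed, for $\eta>0$, $x\in B_R$ and $a\in V$,
\[
|Aa-\partial_zF(x,z_0+a)+\partial_zF(x_0,z_0)|\le cR+\eta|a|+c_\eta E(a).
\]
This follows from \ref{F2} if $|a|$ is below a threshold depending on $\eta$, and from the boundedness of $\partial_zF$ and $A$ otherwise. Since $g^s=Aw^s$, we obtain
\begin{equation}\label{eq:g}
\fint_{B_R}|g|\le\big(c\gamma^{1/\beta-1}+c\eta+c_\eta\gamma\big)\gamma .
\end{equation}

The operator $\TT$ is elliptic. With respect to $V=\Lambda_\xi\oplus\Lambda_\xi^\perp$, the matrix $\TT(\xi)/p(\xi)=\Pi A+\Id-\Pi$ is block triangular, with diagonal blocks $\Pi A|_{\Lambda_\xi}$ and $\Id$. So Lemma~\ref{lem:lip} gives $|\TT(\xi)|+|\TT(\xi)^{-1}|\le c$ for $|\xi|=1$. Let $G'$ and $\Phi'$ be the kernels that Lemma~\ref{lem:parametrix} associates with $\TT$. Because $\Phi$ is scalar, $\TT h=\PP(\Phi_{\sigma R}*g)$ in $B_{3R/4}$. Hence
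\[
h=G'_{R/4}*\PP(\Phi_{\sigma R}*g)+\Phi'_{R/4}*h\quad\text{in }B_{R/2}.
\]
In the first term let all derivatives fall on $\Phi_{\sigma R}$, and use $\|G'_{R/4}\|_{\LL^1}\le cR^m$. In the second term use $\|\Phi'\|_{\CC^1}\le c$ and $\int_{B_{3R/4}}|h|\le\|\Phi\|_{\LL^1}\int_{B_R}|w|$. This gives
\[
\sup_{B_{R/2}}\big(|h|+R|Dh|\big)\le c_\sigma\fint_{B_R}|g|+c\gamma .
\]
By \eqref{eq:g}, the first term on the right is at most $\gamma$ if first $\eta$ and then $\eps$ are chosen small.
\end{proof}

\subsection{Excess decay estimate}

\begin{proposition}\label{prop:decay}
For each $M>0$ there are $\tau\in(0,\frac14]$ and $\eps\in(0,1)$ such that \eqref{eq:small} implies $\EE(x_0,\tau R)\le\tau^{2\alpha}\EE(x_0,R)$.
\end{proposition}

\begin{proof}
Let $\tau\le\frac14$ be the reciprocal of an integer, to be fixed below. Put
\[
r=\tau R,\qquad N=\tau^{-n-2},\qquad\sigma=\tau^{n+3},\qquad\gamma^2=\EE(x_0,R),
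\]
so that $r/N=\sigma R$. Take $\eps$ and $h$ from Lemma~\ref{lem:linear}, and set $z_1=(v)_{x_0,R}+h(x_0)$. After decreasing $\eps$, we have $|z_1|\le M+1$ and $r\le r_0(M+1)$. Since $\int\Phi=1$, the lemma gives
\[
|\Phi_{r/N}*(v-z_1)|=|h-h(x_0)|\le c\tau\gamma\ \text{ on }B_{2r},\qquad\int_{B_{3r}}E(v-z_1)\le c\gamma^2R^n .
\]
Proposition~\ref{prop:cacc}, applied with $z_1$, now yields
\[
\fint_{B_r}E(v-z_1)\le c\tau^2\gamma^2+c\tau^{n+2}\tau^{-n}\gamma^2+c\tau^2R^2\le c\tau^2\gamma^2 .
\]
By \eqref{eq:mean}, $\EE(x_0,\tau R)\le(\tau^{2\beta}+c\tau^2)\gamma^2$, where $c$ does not depend on $\tau$. Fix $\tau$ so small that $\tau^{2\beta}+c\tau^2\le\tau^{2\alpha}$.
\end{proof}

\subsection{Iteration and H\"older regularity}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Let $\tau$ and $\eps_0$ be given by Proposition~\ref{prop:decay} for the bound $M+1$, and assume \eqref{eq:small}. For $y\in B_{R/2}(x_0)$ put $R_j=\tau^jR/2$ and $z_j=(v)_{y,R_j}$. By \eqref{eq:mean} and \eqref{eq:L1}, we have $\EE(y,R_0)\le c_2\eps$ and $|z_0|\le M+c\sqrt\eps$. We claim that, if $\eps\le\eps_0/c_2$ is small enough, then for all $j\geq0$
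\[
|z_j|\le M+1,\qquad\EE(y,R_j)\le c_2\tau^{2\alpha j}\eps .
\]
Suppose that this holds up to the index $j$. The second bound for $j+1$ follows from Proposition~\ref{prop:decay}. The first follows from \eqref{eq:L1}, which gives
\[
|z_{j+1}-z_0|\le\sum_{i\le j}\tau^{-n}\fint_{B_{R_i}(y)}|v-z_i|\le\frac{c\,\tau^{-n}\sqrt\eps}{1-\tau^\alpha}.
\]
This proves the claim. For $R_{j+1}<r\le R_j$ we conclude that $\fint_{B_r(y)}|v-z_j|\le c_\tau(r/R)^\alpha$. In particular $|v|(B_r(y))\le c_\tau r^n$, so $v$ has no singular part in $B_{R/2}(x_0)$. Its mean oscillation on $B_r(y)$ is $O(r^\alpha)$ uniformly in $y$, and Campanato's theorem \cite{Cam63} gives the result.
\end{proof}

\section{Reduction and proof of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:reduction}

Let $v$ be as in Theorem~\ref{thm:A}, or let $v=\B u$ be as in Theorem~\ref{thm:B}. Denote by $S$ the component of $v$ in $V_0^\perp$. In the second case $S=0$, because $\B$ takes values in $V_0$.

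\begin{proposition}\label{prop:reduction}
The field $S$ is smooth in $\Omega$. On each ball $B\Subset\Omega$, the functions
\[
F(x,z)=f(x,S(x)+z),\qquad F^\infty(x,z)=f^\infty(x,z),\qquad(x,z)\in B\times V_0,
\]
satisfy \ref{F1}--\ref{F4} with suitable constants, and $v-S$ is a $\PP$-minimizer for them.
\end{proposition}

\begin{proof}
The symbol of $\PP$ maps into $V_0$ and vanishes on $V_0^\perp$. So \eqref{eq:constraint} for $v$ shows that $p(D)S=0$ and that $v-S$ solves \eqref{eq:constraint}. By \eqref{eq:parametrix}, $S=\Phi_\delta*S$ locally, and thus $S$ is smooth.

By \ref{H2} we have $|f(x,z)-f(y,z)|\le|f(x,0)-f(y,0)|+L|x-y||z|$. Together with \ref{H1} and \eqref{eq:TC}, this gives \ref{F1}. This is the only use of \eqref{eq:TC}, and it is not needed when $S$ is constant. Property \ref{F2} follows from \ref{H2}, and \ref{F4} from the definition of $f^\infty$.

For $\phi\in\WW_c^{m-1,1}(B,V_0)$, the field $\PP\phi$ has compact support and values in $V_0$. In the first setting it is $\A$-free. In the second it equals $\B(\QQ\phi)$, with $\QQ\phi\in\WW_c^{k-1,1}(B,U)$. This gives \eqref{eq:minP}. For the same reason (after periodic extension in the first setting), $f(x,\cdot)-\ell E$ is quasiconvex with respect to $\PP$-gradients for almost every $x$, and hence for every $x$ by continuity.

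Finally, let $s\in V_0^\perp$ and $a=\sqrt{1+|s|^2}$. The radial function $z\mapsto E(s+z)-E(z)/a$ is convex on $V_0$, since its even profile has second derivative $a^2(a^2+t^2)^{-3/2}-a^{-1}(1+t^2)^{-3/2}\ge0$. As $S$ is bounded on $B$, \ref{F3} follows with a smaller $\ell$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $\Omega'$ be the set of $x_0\in\Omega$ such that $\fint_{B_R(x_0)}|v-z|\to0$ as $R\to0$, for some $z\in V$. It has full measure by the Lebesgue differentiation theorem for measures. At a point of $\Omega'$, the means of $v-S$ stay bounded and its excess tends to $0$. By Proposition~\ref{prop:reduction} and Theorem~\ref{thm:eps}, for each $\alpha<1$ the field $v$ is of class $\CC^{0,\alpha}$ near that point. So $\Omega'$ is open and $v\in\CC^{0,\alpha}_{\rm loc}(\Omega')$.

It remains to construct $\tilde u$ in Theorem~\ref{thm:B}. Take $\zeta\in\CC_c^\infty(\Omega)$ equal to $1$ on $\omega$, take $\delta<\dist(\spt\zeta,\partial\Omega)$, and put
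\[
\tilde u=\zeta\,\big(\QQ(G_\delta*v)+\Phi_\delta*u\big).
\]
The operator $\QQ$ has order $m-k$ and $\Phi_\delta*u$ is smooth, so $\tilde u\in\WW^{k-1,1}(\Omega)$. By \eqref{eq:homotopy}, $\B\tilde u=\PP(G_\delta*v)+\Phi_\delta*v=v$ in $\omega$. Finally, $p(D)(G_\delta*v)=v-\Phi_\delta*v$ belongs to $\CC^{0,\alpha}_{\rm loc}(\omega\cap\Omega')$. Interior Schauder regularity for the elliptic operator $p(D)$ \cite[\S7.9]{Hor03} gives $G_\delta*v\in\CC^{m,\alpha}_{\rm loc}(\omega\cap\Omega')$, and hence $\tilde u\in\CC^{k,\alpha}_{\rm loc}(\omega\cap\Omega')$.
\end{proof}

\section{A counterexample without transversal continuity}\label{sec:example}

Identify $\R^2$ with $\mathbb C$, let $\Omega$ be the unit disc, and put
\[
V=\R^2\times\R^{8\times2},\qquad\A(s,z)=(\bar\partial s,\curl z).
\]
Then $\ker\A(\xi)=\{0\}\times(\R^8\otimes\xi)$, so \eqref{eq:CR} holds and $V_0=\{0\}\times\R^{8\times2}$.

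\begin{proposition}\label{prop:example}
There are an autonomous integrand $f\in\CC^\infty(V)$ satisfying \ref{H1}--\ref{H3} and an $\A$-free field $v\in\LL^1(\Omega,V)$ with the following properties. We have $\mathcal E(v)\le\mathcal E(v+\varphi)$ for all $\A$-free $\varphi\in\M_c(\Omega,V)$, and $v$ is essentially unbounded near each point of a set of positive measure.
\end{proposition}

Since $f$ is autonomous, it satisfies all the hypotheses of \cite[Theorem~A]{ILR26}. The field is built from Nash's spirals \cite{Nas54}. The integrand uses the next lemma, which rests on an $\LL^1$ version of the transition layer estimate of Ball and James \cite{BJ15}. The use of a weak type inequality to construct quasiconvex functions of linear growth is due to M\"uller \cite{Mul92}.

\begin{lemma}\label{lem:H}
There is a smooth, Lipschitz, quasiconvex function $H\colon\R^{2\times2}\to\R$ that vanishes near $0$ and takes the value $-3$ at the identity matrix $I$.
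\end{lemma}

\begin{proof}
For $\phi\in\CC_c^\infty(\R^2,\R^2)$ and $\eps\in(0,\frac1{10})$, let
\[
X=\{|D\phi-I|\le4\eps\},\qquad Y=\{\dist(D\phi,\{0,I\})>4\eps\}.
\]
We first show that, for a small $\eps$ independent of $\phi$,
\begin{equation}\label{eq:layer}
|X|\le c\int_Y|D\phi|\dd x .
\end{equation}
Write $D\phi=\mathbf 1_XI+e_1+e_2$ with $e_2=\mathbf 1_YD\phi$, so that $|e_1|\le4\eps$. For a matrix $a$, define $a^\pm\in\mathbb C$ by $ax=a^+x+a^-\bar x$. The Beurling transform $\mathcal S$ maps $(D\phi)^-$ to $(D\phi)^+$. Hence $\mathbf 1_X=\mathcal Re_1+\mathcal Re_2$, where $\mathcal Re=\mathcal Se^--e^+$. By Calder\'on--Zygmund theory \cite[Chapters~I and~IV]{Ste93}, $\mathcal R$ is bounded from $\LL^1$ to weak $\LL^1$ and from $\LL^\infty$ to $\mathrm{BMO}$.

The maximal dyadic squares $Q$ with $|X\cap Q|>|Q|/8$ cover almost all of $X$ and satisfy $|X\cap Q|\le|Q|/2$. Let $m_Q$ be the mean of $\mathcal Re_1$ over such a square. For small $\eps$, the $\mathrm{BMO}$ bound gives $|\mathcal Re_1-m_Q|\le\frac14$ on $Q$, except on a set of measure at most $|Q|/16$. One of the values $0,1$ has distance at least $\frac12$ from $m_Q$, and $\mathbf 1_X$ takes this value on at least one eighth of $Q$. So $|\mathcal Re_2|\ge\frac14$ on at least one sixteenth of $Q$. Summing over $Q$ gives $|X|\le16\,|\{|\mathcal Re_2|\ge\frac14\}|\le c\|e_2\|_{\LL^1}$, which is \eqref{eq:layer}.

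Fix this $\eps$, and for $0<\lambda\le\eps$ put $g(a)=\min\{(|a|-2\eps)_+,\,|a-I|-\lambda\}$. Let $|a|\le\eps$. Then $g(a+D\phi)$ is at least $-\lambda$ on $X$ and nonnegative off $X$. On $Y$ it is at least $\dist(D\phi,\{0,I\})-3\eps\ge|D\phi|/c$. So \eqref{eq:layer} gives $\int g(a+D\phi)\ge0$ for all $\phi$, once $\lambda$ is small. The envelope
\[
g^{\rm qc}(a)=\inf\Big\{\int_{(0,1)^2}g(a+D\phi)\dd x:\ \phi\in\CC_c^\infty((0,1)^2,\R^2)\Big\}
\]
is quasiconvex \cite[Theorem~6.9]{Dac08} and $1$-Lipschitz. It vanishes for $|a|\le\eps$, and $g^{\rm qc}(I)\le-\lambda$. Take for $H$ a positive multiple of a mollification of $g^{\rm qc}$ at a small scale.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
\emph{The field.} Let $K\subset\Omega$ be compact, nowhere dense and of positive measure, and let $d=\dist(\cdot,K)$. Choose $\infty=r_0>r_1>r_2>\dots\to0$ with $\sum_{j\ge1}j\,|\{0<d<r_j\}|<\infty$. Let $(\zeta_j)_{j\ge1}$ be a smooth partition of unity on $\R^2\setminus K$ subordinate to the sets $\{r_{j+1}<d<r_{j-1}\}$. Let $\Theta_j(x)$ be the vector $(\cos x_1,\sin x_1,\cos x_2,\sin x_2)$, placed in the first factor of $\R^8=\R^4\times\R^4$ for odd $j$ and in the second for even $j$. Define
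\[
u(x)=\sum_{j\ge1}\frac j{N_j}\,\zeta_j(x)\,\Theta_j(N_jx),
\]
with $N_j$ so large that $\sum_jjN_j^{-1}\|\zeta_j\|_{\CC^1}\le\frac1{10}$. The series converges in $\WW^{1,1}_{\rm loc}(\R^2)$, and $Z=Du$ vanishes almost everywhere on $K$.

Off $K$, the field $Z$ is smooth and lies within distance $\frac14$ of $Z_0=\sum_jj\zeta_j\,(D\Theta_j)(N_jx)$. At each point at most two terms are nonzero, and their indices are consecutive. Hence $Z_0^TZ_0=a^2I$, where $a^2=\sum_jj^2\zeta_j^2\ge\frac12$, and $a\to\infty$ as $d\to0$. Both singular values of $Z$ therefore lie in $[a/2,2a]$. So $Z^\dagger=(Z^TZ)^{-1}Z^T$ is smooth off $K$, and there
\begin{equation}\label{eq:Z}
Z^\dagger Z=I,\qquad|Z||Z^\dagger|\le c,\qquad|Z|\to\infty\ \text{ as }d\to0 .
\end{equation}
The field $v(x)=(x,Du(x))$ is $\A$-free and integrable on $\Omega$. As $K$ is nowhere dense, $v$ is essentially unbounded near each point of $K$.

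\emph{The integrand.} Let $\theta\colon\R\to\R$ be smooth and convex with $\theta(t)=|t|$ for $|t|\ge\frac12$, and put $\mu(t,t')=\frac12(t+t'+\theta(t-t'))$. Then $\mu$ is convex and nondecreasing in each variable. Also $\mu(t,t')\ge\max\{t,t'\}$, with equality if $|t-t'|\ge\frac12$. For $s\in K$ set $f(s,z)=E(s,z)$. For $s\notin K$ write $Z=Z(s)$ and $b=\partial_zE(s,Z)$, so that $|b|\le1$, and set
\[
f(s,z)=E(s,z)+|Z|\,\mu\Big(H(Z^\dagger z),\,-1-\frac{b\cdot z}{|Z|}\Big).
\]
By \eqref{eq:Z}, the last term vanishes for $|z|\le|Z|/c$, and it is Lipschitz in $z$ uniformly in $s$. Hence $f=E$ near each point of $K\times\R^{8\times2}$, so $f$ is smooth, and $|f-E|\le c|z|$. This gives \ref{H1} and \ref{H2}.

For fixed $s$, the function $z\mapsto H(Z^\dagger z)$ is quasiconvex. By Jensen's inequality and the monotonicity of $\mu$, so is $f(s,\cdot)-E(s,\cdot)$. A smooth periodic $\A$-free field has the form $(s,z+D\phi)$, with $s,z$ constant and $\phi$ periodic. Quasiconvexity may be tested with periodic maps \cite[Proposition~5.13]{Dac08}, so \ref{H3} holds with $\ell=1$.

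\emph{Minimality.} For $s\in K$, the function $f(s,\cdot)$ is minimal at $0$. For $s\notin K$ and $z=Z$, the first argument of $\mu$ is $-3$ and the second is at least $-2$. By the convexity of $E$ it follows that, for all $z$,
\[
f(s,z)\ge E(s,z)-b\cdot z-|Z|\ge E(s,Z)-b\cdot Z-|Z|=f(s,Z).
\]
Thus $Du(x)$ minimizes $f(x,\cdot)$ for almost every $x$. Using any $s\in K$ in the upper limit shows that $f^\infty(0,z)\ge|z|\ge0$. Finally, the first component of an $\A$-free $\varphi\in\M_c(\Omega,V)$ is holomorphic with compact support, so it vanishes. Hence $\mathcal E(v+\varphi)\ge\mathcal E(v)$.
\end{proof}

\end{document}
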